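# The sharp threshold for feature matching in Hamming loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two noisy copies of $n$ unknown vectors of $\mathbb R^d$ are observed, one of them in shuffled order. We determine how well separated the vectors must be for most of them to be matched correctly. Let $\kappa$ be the smallest distance-to-noise ratio between two vectors. When $n$ and $d$ tend to infinity, at any relative speed, the minimax proportion of mismatches drops from one to zero at
$$\kappa^2=d\sqrt{1-n^{-2/d}}.$$
The noise levels may be unequal and unknown within a fixed range. For $d=o(\log n)$ the threshold does not grow with $n$, contrary to the rate predicted by Collier and Dalalyan. The formula holds although the admissible configurations include the densest sphere packings, whose exponential rate is unknown. The proof rests on an information inequality for the Gaussian channel, which we derive from the reverse logarithmic Sobolev inequality. For known noise levels, the same threshold holds in the presence of outliers in both sets.

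## 1. Introduction

Matching two point clouds is a basic step in image analysis and data integration. Collier and Dalalyan [5] gave it a minimax formulation. The $n$ underlying features are arbitrary points of $\mathbb R^d$, each is observed twice in Gaussian noise, and the distance-to-noise ratio between distinct features is at least $\kappa$. They proved that exact recovery of the matching requires $\kappa^2$ of order $\sqrt{d\log n}\vee\log n$, and that this order suffices. Galstyan, Minasyan and Dalalyan [10] extended the theory to clouds with outliers. They asked whether sharp constants can be found, and what separation is needed when a small fraction of mismatches is tolerated.

For the fraction of mismatches, or Hamming loss, the order $\sqrt{d\log n}$ is known to be optimal when $d\ge c\log n$ [5]. For $d=o(\log n)$, the lower bound of [5] involves a packing number of the symmetric group, whose conjectured value would give the order $\log n$.

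A sharp answer for $d=O(\log n)$ faces a geometric obstacle. A feature can then have exponentially many close neighbors, and a union bound depends on how densely separated points can be packed. The best density of a sphere packing in $\mathbb R^d$ is only known to lie between about $0.5^d$ and $0.658^d$ [12, 24].

We show that the threshold can nevertheless be computed. Put
$$\kappa_*^2=\kappa_*^2(n,d)=d\sqrt{1-n^{-2/d}}. \tag{1}$$
Our results are the following.

- The minimax Hamming risk tends to zero above $\kappa_*$ and to one below it, whatever the relative growth of $n$ and $d$. Unknown noise levels in a fixed range cost nothing.
- For any finitely supported prior, two noisy copies of a vector share at least as much information as the vector shares with a sample from its posterior. This inequality removes the packing density from the problem.
- With known noise levels, the threshold is unchanged by outliers. If the clouds have comparable sizes, it suffices that the separation of the outliers be much larger than $d^{1/4}$.

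| | $d\gg\log n$ | $d=a\log n$ | $1\ll d\ll\log n$ |
|---|---|---|---|
| Exact recovery, order [5] | $\sqrt{d\log n}$ | $\log n$ | $\log n$ |
| Hamming loss, order [5] | $\sqrt{d\log n}$ | $\log n$ | $\log n$ (predicted) |
| Hamming loss, sharp value (Theorem 1) | $\sqrt{2d\log n}$ | $d\sqrt{1-e^{-2/a}}$ | $d$ |

*Table 1. The critical value of $\kappa^2$ in the three regimes.*

**Agenda.** Section 2 defines the model and Section 3 states the theorems. Section 4 reviews related work. Section 5 explains the formula and lists the remaining questions, and Section 6 concludes. The proofs are in the appendix.

## 2. Problem formulation

Write $[n]=\{1,\dots,n\}$. For $m\ge n$, the observations are
$$X_i=\theta_i+\sigma_i\xi_i\quad(i\in[n]),\qquad X_j^\#=\theta_j^\#+\sigma_j^\#\xi_j^\#\quad(j\in[m]), \tag{2}$$
where the $\xi_i$ and $\xi_j^\#$ are independent standard Gaussian vectors in $\mathbb R^d$. There are an unknown set $S\subset[n]$ and an unknown injection $\pi^*:S\to[m]$ such that
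$$\theta_i=\theta^\#_{\pi^*(i)},\qquad \sigma_i=\sigma^\#_{\pi^*(i)}\qquad(i\in S).$$
Unmatched vectors are outliers, and we set $\pi^*(i)=\varnothing$ for $i\notin S$. All noise levels belong to $[1,r]$, where $r\ge1$ is fixed. Up to the choice of unit, this is the mild heteroscedasticity of [10]. No bound is imposed on the features.

Let
$$\kappa_{ij}=\frac{\|\theta_i-\theta_j^\#\|}{(\sigma_i^2+\sigma_j^{\#2})^{1/2}}.$$
We denote by $\bar\kappa_{\rm in}$ the minimum of $\kappa_{ij}$ over pairs of inliers with $j\ne\pi^*(i)$. We denote by $\bar\kappa_{\rm out}$ its minimum over pairs containing an outlier. For $S=[n]$ these are the two separation distances of [10]. The Hamming loss is
$$\ell_H(\hat\pi,\pi^*)=\frac1n\,\#\{i\in[n]:\hat\pi(i)\ne\pi^*(i)\}.$$

In the outlier-free case, $m=n$ and $S=[n]$, the minimax risk is
$$\mathcal R_{n,d}(\kappa)=\inf_{\hat\pi}\ \sup_{\bar\kappa_{\rm in}\ge\kappa}\mathbf E\,\ell_H(\hat\pi,\pi^*).$$
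The supremum is over the features, the noise levels and the permutation. Estimators may be randomized.

In the general case, $\mathcal R_{n,m,d}(\kappa_1,\kappa_2)$ denotes the minimax risk over all parameters, including $S$, with $\bar\kappa_{\rm in}\ge\kappa_1$ and $\bar\kappa_{\rm out}\ge\kappa_2$. For this second risk, the estimator is given the noise levels.

## 3. Main theoretical results

### 3.1. The threshold for unknown variances

**Theorem 1 (Sharp threshold).** *Fix $r\ge1$ and $\varepsilon\in(0,1)$. As $\min(n,d)\to\infty$,*
$$\mathcal R_{n,d}(\kappa)\longrightarrow\begin{cases}0&\text{if }\kappa^2\ge(1+\varepsilon)\kappa_*^2,\\[2pt] 1&\text{if }\kappa^2\le(1-\varepsilon)\kappa_*^2.\end{cases}$$

Thus matching one percent of the features requires asymptotically the same separation as matching ninety-nine percent. The case $r=1$ is included, so the threshold is the same for equal, known noise levels. Also, $\kappa^2\ge(1+\varepsilon)d$ suffices however large $n$ is. The rate $\log n$ predicted in [5] for low dimensions is therefore not the right one.

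**Remark 1.** The proof uses the fact that both clouds are noisy. Consider the variant $X_i=\theta_i$, $X_j^\#=\theta_j^\#+\sqrt2\,\xi_j^\#$. Each difference $X_i-X_j^\#$ has the same law as in (2) with unit noise. Yet Theorem 1 for this variant would imply that the optimal packing density is $2^{-d+o(d)}$.

Indeed, suppose that packings of density $2^{-d}\beta^{d/2}$, with $\beta>1$, exist for infinitely many $d$. Take $1<t<\beta$ and scale the minimal distance to $\sqrt{2td}$. Some cube of side $D$ contains $n\ge D^d(\beta/4\pi et)^{d/2}$ centers. Each $X_j^\#$ carries at most $d\{\log D-\frac12\log(4\pi e)+o_D(1)\}$ nats about the permutation, which is below $\log n-cd$ for a large fixed $D$. Since $\log n=O(d)$, Fano's inequality keeps the Hamming risk away from zero, although $\kappa^2=td$.

### 3.2. An inequality for two noisy copies

Let $\theta$ have a finitely supported law $\mu$ on $\mathbb R^d$. Let $X=\theta+\xi$ and $Y=\theta+\xi'$, with independent standard Gaussian noises. Let $\theta'$ be a posterior sample: given $X$, it is an independent copy of $\theta$. We write $I$ for mutual information.

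**Theorem 2 (Two-copy inequality).** *Let $v=\mathbf E\|\theta-\theta'\|^2/(2d)$. Then $v<1$ and*
$$I(X;Y)\ \ge\ \max\Big\{I(\theta;\theta'),\ -\frac d2\log(1-v^2)\Big\}.$$

For an isotropic Gaussian prior, the three quantities are equal. Section 5 explains how the two bounds lead to (1).

### 3.3. Outliers in both clouds

**Theorem 3 (Outliers).** *Fix $r\ge1$ and $\varepsilon\in(0,1)$. Let $\min(n,d)\to\infty$, and assume that $\lambda=\log(em/n)$ satisfies $\lambda=o(d\wedge\log n)$.*

*(a) If $\kappa_1^2\ge(1+\varepsilon)\kappa_*^2$ and $\kappa_2^4/(d\lambda)\to\infty$, then $\mathcal R_{n,m,d}(\kappa_1,\kappa_2)\to0$.*

*(b) If $\kappa_1^2\le(1-\varepsilon)\kappa_*^2$, then $\mathcal R_{n,m,d}(\kappa_1,\kappa_2)\to1$ for any $\kappa_2$.*

*(c) If $m\ge2n$ and $\kappa_2^4\le d\lambda/100$, then $\liminf\mathcal R_{n,m,d}(\kappa_1,\kappa_2)\ge0.15$ for any $\kappa_1$.*

The number of outliers need not be known. Parts (b) and (c) hold already for $S=[n]$ and unit noise.

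## 4. Other related work

Minimax rates for exact recovery have also been studied with an unknown number of outliers [16] and under an unknown scalar affine transformation [9]. Low-rank features are treated in [4].

Sharp thresholds are available when the features are independent Gaussian vectors. Dai, Cullina and Kiyavash [6] showed that near-exact alignment is governed by comparing the mutual information of a matched pair with $\log n$. See also [13, 22]. Wee, Yang, Fan and Mao [23] proved that this transition is all-or-nothing for $d\gg\log n$. Our lower bound uses the same Gaussian model, conditioned to be separated as in the greedy construction of spherical codes [20]. For $d\gg\log n$, our upper bound is a direct calculation close to those in these papers. The main contribution is the upper bound for arbitrary configurations with $d=O(\log n)$.

The reverse logarithmic Sobolev inequality is due to Artstein-Avidan, Klartag, Schütt and Werner [1]; see [3] for the form used here. Revealing a few variables to decorrelate the others is the pinning method of [17, 19]. Perturbing the signal-to-noise ratio to control the posterior covariance is a standard device in stochastic localization [8].

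## 5. Discussion and outlook

**Where the formula comes from.** Let $\rho_*=\sqrt{1-n^{-2/d}}$. For features drawn from $\mathcal N(0,\tau^2\mathbf I_d)$ and unit noise, the two copies have correlation $\rho=\tau^2/(1+\tau^2)$. Their mutual information equals $\log n$ when $\rho=\rho_*$. Among $n$ random directions, the nearest neighbor of a typical one has cosine close to $\rho_*$. The separation at the critical point is therefore $\kappa^2\approx\tau^2d(1-\rho_*)=d\rho_*$.

**Why no other configuration is harder.** After pinning, a random separated configuration behaves pairwise like an independent sample from a law $\mu$ under which close pairs have probability at most about $1/n$. Apply Theorem 2 to $\mu$. If $v\ge\rho_*$, the second bound gives $I(X;Y)\ge\log n$. If $v<\rho_*$, the posterior sample $\theta'$ is closer to $\theta$ than the separation distance. This is rare for independent points, so $I(\theta;\theta')$ is at least about $\log n$, and the first bound applies. The role of the distance $\sqrt{2d}$ recalls Blichfeldt's packing bound [2].

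**Remaining questions.** For $d\gg\log n$, the least sum of squares estimator attains the threshold. For $d=O(\log n)$, our estimator comes from the minimax theorem, and we give no polynomial-time version of it. We do not treat unbounded ratios of noise levels, or the sharp constant for exact recovery.

## 6. Conclusion

In Hamming loss, minimax feature matching has an all-or-nothing transition at $\kappa^2=d\sqrt{1-n^{-2/d}}$. Separated Gaussian samples are asymptotically least favorable. If much denser packings exist, their structure can be used to compensate for their additional neighbors.

## Appendix A. Postponed proofs

Logarithms are natural. We write $H$ for entropy, $h$ for differential entropy, $\phi$ for the standard Gaussian density on $\mathbb R^d$, and $h_0=\frac d2\log(2\pi e)$. Constants $c,C>0$ depend only on quantities declared fixed. We use four standard facts.

**(F1)** For probability measures $P,Q$ with $\beta=\mathrm{KL}(P\|Q)$, and any event $E$,
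$$P(E)\le2Q(E)+2\beta,\qquad Q(E)\le2P(E)+2\beta,\qquad \beta\ge P(E)\log\frac1{Q(E)}-\log2 .$$
The first two follow from the Hellinger bound $(\sqrt{P(E)}-\sqrt{Q(E)})^2\le\beta$. The third follows from data processing.

**(F2)** For a standard Gaussian vector $\xi$ and a smooth Lipschitz function $f$, the Poincaré inequality and its $L^1$ version [18] give
$$\operatorname{Var}f(\xi)\le\mathbf E\|\nabla f(\xi)\|^2,\qquad \mathbf E|f(\xi)-\mathbf Ef(\xi)|\le\sqrt{\pi/2}\;\mathbf E\|\nabla f(\xi)\|.$$

**(F3)** For independent standard normal variables $g,g'$ and $|a|\le1/2$, we have $\mathbf Ee^{agg'}=(1-a^2)^{-1/2}\le e^{a^2}$.

**(F4)** Call a prior in the outlier-free model *symmetric* if it is finitely supported, the pairs $(\theta_i,\sigma_i)$ are exchangeable, and the matching $\Pi$ is uniform and independent of them. Suppose that a label, a fixed function of the feature and its noise level, is revealed for every point of both clouds. Conditionally on the labels, $\Pi$ is uniform among label-preserving bijections and independent of the features. Each label class is then a smaller model with a symmetric prior. The posterior entropy of $\Pi$ is at most the sum of the posterior entropies in these models.

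### A.1. Proof of Theorem 2

Let $q=\mu*\phi$, $\hat\theta(x)=\mathbf E[\theta\mid X=x]$ and $\Sigma(x)=\operatorname{Cov}(\theta\mid X=x)$. Differentiation gives
$$\nabla\log q(x)=\hat\theta(x)-x,\qquad \nabla\hat\theta(x)=\Sigma(x). \tag{3}$$
Also $\mathbf E\operatorname{tr}\Sigma(X)=vd$. Put $\Gamma=\frac12\mathbf E\log\det(\mathbf I_d+\Sigma(X))$. Given $X$, the covariance of $Y$ is $\mathbf I_d+\Sigma(X)$. Gaussian laws maximize entropy at given covariance, so
$$I(X;Y)=h(Y)-h(Y\mid X)\ge h(X)-h_0-\Gamma. \tag{4}$$

By (3), the Fisher information of $X$ is $\mathbf E\|X-\hat\theta(X)\|^2=d(1-v)$. It is positive, so $v<1$. Stam's inequality [7, 21] states that a density on $\mathbb R^d$ with Fisher information $J$ has entropy at least $h_0-\frac d2\log(J/d)$. Concavity gives $\Gamma\le\frac d2\log(1+v)$. Hence the right side of (4) is at least $-\frac d2\log(1-v^2)$.

For the other bound we use the reverse logarithmic Sobolev inequality [1; 3, Theorem 1]. It states that if $W$ has density $e^{-V}$ on $\mathbb R^d$, with $V$ smooth and convex, then
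$$h(W)\le h_0-\tfrac12\mathbf E\log\det\nabla^2V(W).$$
Given $(\theta,\theta')=(a,b)$, the density of $X$ is proportional to $\phi(x-a)\phi(x-b)/q(x)$. By (3), the Hessian of its negative logarithm is $\mathbf I_d+\Sigma(x)$. This density is therefore log-concave, whatever $\mu$ is. Applying the inequality and averaging over $(a,b)$ gives
$$h(X\mid\theta,\theta')\le h_0-\Gamma .$$
Since $\theta$ and $\theta'$ are independent given $X$,
$$I(\theta;\theta')=2I(X;\theta)-I(X;\theta,\theta')=h(X)-2h_0+h(X\mid\theta,\theta')\le h(X)-h_0-\Gamma .$$
Comparison with (4) completes the proof. ∎

### A.2. Laws with few close pairs

Fix $D,b>0$, $\rho\in(0,1]$ and $t>\rho$. For $A\ge1$, call a pair $(\mu,N)$ *$A$-admissible* if $\mu$ has finite support of diameter at most $D\sqrt d$, and
$$1\le N\le e^{bd},\qquad 1-N^{-2/d}\le\rho^2,\qquad \mu^{\otimes2}\{(x,y):\|x-y\|^2<2td\}\le A/N .$$
We keep the notation of Section A.1.

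**Lemma 1.** *If $(\mu,N)$ is $A$-admissible, then $I(X;Y)\ge\log N-\log A-Cd^{3/4}$.*

*Proof.* Theorem 2 involves only the mean of $\|\theta-\theta'\|^2$. The first two steps make this variable concentrate.

*Step 1: a small posterior covariance.* Fix $s_0<1$ with $s_0t>\rho$, and let $\Sigma_s=\operatorname{Cov}(\theta\mid\sqrt s\,\theta+\xi)$. We use the identity
$$\frac{\mathrm d}{\mathrm ds}\mathbf E\operatorname{tr}\Sigma_s=-\mathbf E\|\Sigma_s\|_F^2$$
from [8, 15]. Since $\mathbf E\operatorname{tr}\Sigma_{s_0}\le d/s_0$, some $s\in[s_0,1]$ satisfies $\mathbf E\|\Sigma_s\|_F^2\le d/(s_0(1-s_0))$.

Replacing $\theta$ by $\sqrt s\,\theta$ does not increase $I(X;Y)$, by data processing. It preserves admissibility with $s_0t$ in place of $t$. We may therefore assume that
$$\mathbf E\|\Sigma(X)\|_F^2\le Cd. \tag{5}$$

*Step 2: concentration.* Let $F=\|\theta-\hat\theta(X)\|^2\in[0,D^2d]$. Its gradient in $\xi$ is $-2\Sigma(X)(\theta-\hat\theta(X))$. Given $X$, this gradient has mean squared norm $4\operatorname{tr}\Sigma(X)^3\le4\|\Sigma(X)\|_F^3$. By (F2) and (5),
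$$\mathbf E\big|F-\mathbf E[F\mid\theta]\big|\le C\,\mathbf E\|\Sigma(X)\|_F^{3/2}\le Cd^{3/4}.$$
Define $L=\lfloor d^{-3/4}\mathbf E[F\mid\theta]\rfloor$. This is a function of $\theta$ with at most $Cd^{1/4}$ values, and $\mathbf E|F-d^{3/4}L|\le Cd^{3/4}$.

From now on, let $\theta'$ be an independent copy of $\theta$ given $(X,L)$. Let $P_x$ be the law of $\theta$ given $X=x$, and let $B_l=\{L=l\}$. By the Cauchy–Schwarz inequality,
$$\iint_{B_l\times B_l}|\langle y-\hat\theta(x),z-\hat\theta(x)\rangle|\,P_x(\mathrm dy)P_x(\mathrm dz)\le P_x(B_l)\,\|\Sigma(x)\|_F .$$
Divide by $P_x(B_l)$, sum over $l$ and average over $x$. This gives
$$\mathbf E|\langle\theta-\hat\theta(X),\theta'-\hat\theta(X)\rangle|\le Cd^{1/4}\,\mathbf E\|\Sigma(X)\|_F\le Cd^{3/4}.$$
The triples $(\theta,X,L)$ and $(\theta',X,L)$ have the same law. Expanding $\|\theta-\theta'\|^2$ around $\hat\theta(X)$ shows that it is within $Cd^{3/4}$ of $2d^{3/4}L$ in mean. With $v_L=\mathbf E[\|\theta-\theta'\|^2\mid L]/(2d)$, Jensen's inequality then yields
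$$\mathbf E\big|\,\|\theta-\theta'\|^2-2dv_L\big|\le Cd^{3/4}. \tag{6}$$

*Step 3: two cases.* Let $p_l=\mu(B_l)$ and
$$u_l=\mathbf 1\{v_l<\rho\}\;\mathbf P(\|\theta-\theta'\|^2\ge2td\mid L=l).$$
By (6) and $t>\rho$, we have $\mathbf Eu_L\le Cd^{-1/4}$. Apply Theorem 2 to $\mu(\cdot\mid B_l)$.

If $v_l\ge\rho$, its second bound gives $I(X;Y\mid L=l)\ge\log N$.

If $v_l<\rho$, consider the event that the two points are at squared distance less than $2td$. It has probability $1-u_l$ under the conditional law of $(\theta,\theta')$, and at most $A/(Np_l^2)$ under the product of the marginals. The first bound of Theorem 2 and (F1) give
$$I(X;Y\mid L=l)\ge(1-u_l)\log N-\log(2A/p_l^2).$$

This last inequality thus holds in both cases. Average over $l$, and use $\log N\le bd$, $H(L)\le\log(Cd^{1/4})$ and $I(X;Y)\ge I(X;Y\mid L)-H(L)$. ∎

Let $q(x,y)$ be the joint density of $(X,Y)$, and let $\imath_\mu(x,y)=\log\frac{q(x,y)}{q(x)q(y)}$.

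**Lemma 2.** *Fix $\alpha>0$. For all large $d$ and every $2d^3$-admissible pair $(\mu,N)$,*
$$\mathbf P\big(\imath_\mu(X,Y)\le\log N-\alpha d\big)\le C/d .$$

*Proof.* We have $\nabla_x\imath_\mu(x,y)=\mathbf E[\theta\mid X=x,Y=y]-\hat\theta(x)$, whose norm is at most $D\sqrt d$. The same bound holds for $\nabla_y\imath_\mu$. With $g(\theta)=\mathbf E[\imath_\mu(X,Y)\mid\theta]$, (F2) gives $\mathbf E(\imath_\mu(X,Y)-g(\theta))^2\le2D^2d$. By Chebyshev's inequality, it suffices to show that $B=\{g\le\log N-\alpha d/2\}$ has $\mu(B)<1/d$.

Suppose otherwise. Use the subscript $B$ for the model with prior $\mu_B=\mu(\cdot\mid B)$. Then $q_B(x,y)\le d\,q(x,y)$, and $\mathbf E_B\log q_B(X)\ge\mathbf E_B\log q(X)$. Hence
$$I_B(X;Y)\le\mathbf E_B\,\imath_\mu(X,Y)+\log d\le\log N-\alpha d/2+\log d .$$
But $(\mu_B,N)$ is $2d^5$-admissible, so this contradicts Lemma 1 for large $d$. ∎

### A.3. The posterior entropy of the matching

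**Lemma 3.** *Fix $\rho\in(0,1]$ and $t>\rho$. There is a sequence $\omega_d\to0$ with the following property. Consider the outlier-free model with unit noise and $N$ features, where $1-N^{-2/d}\le\rho^2$, and let $Z$ denote all the observations. For every symmetric prior under which $\|\theta_i-\theta_j\|^2\ge2td$ for $i\ne j$,*
$$H(\Pi\mid Z)\le\omega_dNd .$$

*Proof.* Fix $\alpha>0$. In Steps 1 and 2 we assume that all features lie in a given cube of fixed side $D$, and we prove $H(\Pi\mid Z)\le2\alpha Nd$ for $d\ge d_0(\alpha,D,\rho,t)$. A volume comparison gives $N\le e^{bd}$ with $b=\log(1+D/\sqrt{2t})$. We may assume $N>e^{\alpha d}$, since $H(\Pi)\le N\log N$.

*Step 1: pinning.* Choose a small fixed $\gamma>0$ such that $t'=(\sqrt{2t}-2\gamma)^2/2>\rho$. Let $\bar\theta_i$ be $\theta_i$ rounded to the nearest point of $\gamma\mathbb Z^d$, so that $H(\bar\theta_i)\le Cd$. Put
$$U_i=(\bar\theta_i,\,X_i,\,X^\#_{\Pi(i)}),\qquad k_0=\lceil N/d\rceil .$$
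The $U_i$ are exchangeable, and $U_N$ is independent of the others given $\theta_N$. Therefore
$$\sum_{k=0}^{k_0-1}I(U_N;U_{k+1}\mid U_1,\dots,U_k)\le I(U_N;\theta_N)\le H(\bar\theta_N)+\mathbf E\|\theta_N-\bar\theta_N\|^2\le Cd .$$
Choose $k<k_0$ whose term is at most $Cd^2/N$, and set $W=(U_1,\dots,U_k)$.

Given $W=w$, the features with index above $k$ have a common law $\mu_w$, and their noises are still independent standard Gaussian vectors. Any two of the corresponding $U_i$ have the same conditional mutual information $\beta(w)$. Call $w$ *good* if $\beta(w)\le d^3/N$. By Markov's inequality, $W$ is good with probability at least $1-C/d$.

Distinct rounded features are always at distance at least $(\sqrt{2t}-\gamma)\sqrt d$. Two points at distance less than $\sqrt{2t'd}$ have roundings closer than this. By (F1), two independent draws from $\mu_w$ are thus at distance less than $\sqrt{2t'd}$ with probability at most $2\beta(w)$. For good $w$, the pair $(\mu_w,N)$ is therefore $2d^3$-admissible, with $t'$ in place of $t$.

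*Step 2: short lists.* Reveal $V=(\bar\theta_i,\Pi(i))_{i\le k}$. Its entropy is at most $k_0(Cd+\log N)\le CN$, and $(Z,V)$ determines $W$. For $i>k$ and good $W$, let
$$\mathcal L_i=\big\{j\notin\Pi([k]):\ \imath_{\mu_W}(X_i,X_j^\#)>\log N-\alpha d\big\}.$$
For other $W$, let $\mathcal L_i=\emptyset$. Lemma 2 gives $\mathbf P(\Pi(i)\notin\mathcal L_i)\le C/d$.

Now let $i'>k$ with $i'\ne i$, and let $w$ be good. If $U_i$ and $U_{i'}$ were independent given $W=w$, then $\exp\imath_{\mu_w}(X_i,X^\#_{\Pi(i')})$ would have mean one. Markov's inequality and (F1) therefore give
$$\mathbf P(\Pi(i')\in\mathcal L_i\mid W=w)\le2e^{\alpha d}/N+2d^3/N .$$
Hence $\mathbf E|\mathcal L_i|\le3e^{\alpha d}$ for large $d$. Conditioning on whether $\Pi(i)\in\mathcal L_i$, we get
$$H(\Pi(i)\mid Z,V)\le\log2+\log(1+\mathbf E|\mathcal L_i|)+\frac Cd\log N\le\alpha d+C .$$
Summing over $i>k$ and adding $H(V)$ yields $H(\Pi\mid Z)\le2\alpha Nd$ for large $d$.

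*Step 3: unbounded features.* Let $D>1$, and let $u$ be uniform on $[0,D)$. For each of the $2Nd$ observed coordinates $x$, with noiseless value $y$, put
$$K=\lfloor(y-u)/D\rfloor-\lfloor(x-u)/D\rfloor .$$
Then $\mathbf E|K|=\mathbf E|x-y|/D\le1/D$. Fix a value of $u$ for which the average of $\mathbf E|K|$ over all coordinates is at most $1/D$.

Label each point of both clouds by the cube of the shifted grid that contains its feature. These labels are determined by $Z$ and the integers $K$. Bounding entropy by cross-entropy with the law proportional to $D^{-|k|}$ on $\mathbb Z$, we obtain
$$H(\text{labels}\mid Z)\le2Nd\Big(\log\frac{D+1}{D-1}+\frac{\log D}D\Big)\le\alpha Nd$$
for a large fixed $D$. By (F4) and the bounded case applied to each cube, $H(\Pi\mid Z)\le3\alpha Nd$ for $d\ge d_0(\alpha,\rho,t)$. Since $\alpha$ is arbitrary, the lemma follows. ∎

### A.4. Proof of Theorem 1: upper bound

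We may take $\kappa^2=(1+\varepsilon)\kappa_*^2$. Passing to subsequences, we may assume that $\kappa_*^2/d\to\rho_\infty\in[0,1]$. Fix $\delta>0$.

Both cases below use the criterion $Q(\pi)=\sum_i\|X_i-X^\#_{\pi(i)}\|^2$. Suppose that the true permutation is the identity, and let $B=\{i:\pi(i)\ne i\}$. Expanding the squares gives
$$\tfrac12\big(Q(\pi)-Q(\mathrm{id})\big)=M_\pi+G_\pi+\sum_{i\in B}\sigma_i^2\langle\xi_i,\xi_i^\#\rangle-\sum_{i\in B}\sigma_i\sigma_{\pi(i)}\langle\xi_i,\xi^\#_{\pi(i)}\rangle. \tag{7}$$
Here
$$M_\pi=\frac12\sum_i\|\theta_i-\theta_{\pi(i)}\|^2\ \ge\ \kappa^2\sum_{i\in B}\sigma_i\sigma_{\pi(i)}\ \ge\ \kappa^2|B|, \tag{8}$$
and
$$G_\pi=\sum_i\sigma_i\big(\langle\xi_i,\theta_i-\theta_{\pi(i)}\rangle+\langle\xi_i^\#,\theta_i-\theta_{\pi^{-1}(i)}\rangle\big)$$
is centered Gaussian with variance at most $4r^2M_\pi$.

**Case $\rho_\infty>0$.** Put $\rho=\min\{1,(1+\varepsilon/4)\rho_\infty\}$ and $t=(1+\varepsilon/2)\rho_\infty>\rho$. For a small fixed $\eta>0$, we eventually have
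$$1-n^{-2/d}\le\rho^2,\qquad \kappa^2\ge(1+3\eta)\,td. \tag{9}$$

*Step 1: reduction to priors.* Randomized estimators form a convex, weak-* compact subset of $L^\infty(\mathbb R^{2nd})^{n!}$, on which each risk is affine and continuous. By the minimax theorem, $\mathcal R_{n,d}(\kappa)$ is the supremum of the Bayes risks over finitely supported priors. The Bayes risk is concave in the prior and invariant under relabeling either cloud. Symmetric priors therefore suffice.

Fix such a prior. Write $\vartheta$ for the whole parameter, $\Pi$ for its permutation and $Z$ for the data. Let $\Pi'$ be a sample from the posterior law of $\Pi$ given $Z$. We show that $\mathbf P(\ell_H(\Pi',\Pi)\ge\delta)\to0$ uniformly over the prior. This is enough, since $\Pi'$ is an estimator.

*Step 2: the entropy remains small after adding noise.* Obtain $\tilde Z$ from $Z$ by adding independent $\mathcal N(0,\eta)$ noise to every coordinate. We claim that
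$$H(\Pi\mid\tilde Z)=o(nd). \tag{10}$$
Round each variance $\sigma^2$ up to a value $\bar\sigma^2$ in $1+(\eta/d)\mathbb Z$. Let $\mathcal C$ be the collection of these labels for both clouds, so that $H(\mathcal C)=O(n\log d)$.

Obtain $\check Z$ from $\tilde Z$ by adding to each vector further Gaussian noise, of variance $\eta+\bar\sigma^2-\sigma^2\in[\eta,\eta(1+1/d)]$ per coordinate. Given $(\vartheta,\tilde Z)$, the divergence of the law of $\check Z$ from $\mathcal N(\tilde Z,\eta\mathbf I)$ is at most $2nd/(4d^2)\le n$. Thus $I(\Pi;\check Z\mid\tilde Z,\mathcal C)\le n$, and
$$H(\Pi\mid\tilde Z)\le H(\Pi\mid\check Z,\mathcal C)+O(n\log d).$$
Within a label class, $\check Z$ has the common variance $\bar\sigma^2+2\eta$, which is at most $(1+3\eta)\sigma_i^2$ for each member $i$. After rescaling to unit noise, (9) shows that squared distances in the class are at least $2td$. Lemma 3 and (F4) give (10).

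*Step 3: the posterior sample has small entropy given the truth.* The pairs $(\Pi',\tilde Z)$ and $(\Pi,\tilde Z)$ have the same law, so $H(\Pi'\mid\tilde Z)=o(nd)$.

Given $\vartheta$, the vector $Z$ is Gaussian with independent coordinates, and $\Pi'\to Z\to\tilde Z$ is a Markov chain. Let $\zeta=r^2/(r^2+\eta)<1$. After standardization, each coordinate of $\tilde Z$ is obtained from that of $Z$ by running the Ornstein–Uhlenbeck semigroup for a time at least $\frac12\log(1/\zeta)$. By the Gaussian logarithmic Sobolev inequality [11], running it for time $s$ contracts relative entropy with respect to the Gaussian law by the factor $e^{-2s}$. Hence
$$I(\Pi';\tilde Z\mid\vartheta)\le\zeta\,I(\Pi';Z\mid\vartheta)\le\zeta\,H(\Pi'\mid\vartheta).$$
Since $H(\Pi'\mid\vartheta)\le I(\Pi';\tilde Z\mid\vartheta)+H(\Pi'\mid\tilde Z)$, we conclude that
$$H(\Pi'\mid\vartheta)\le\frac{H(\Pi'\mid\tilde Z)}{1-\zeta}=o(nd). \tag{11}$$

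*Step 4: conclusion.* For a fixed $\alpha>0$, let
$$\mathcal L(\vartheta)=\{\pi:\mathbf P(\Pi'=\pi\mid\vartheta)\ge e^{-\alpha nd}\}.$$
This set has at most $e^{\alpha nd}$ elements and does not depend on the noise. By (11) and Markov's inequality, it contains $\Pi'$ with probability $1-o(1)$.

Fix $\vartheta$ and a permutation $\pi$ with $\ell_H(\pi,\Pi)\ge\delta$. By (8), $M_\pi\ge\delta tnd$. Each of the two sums in (7) consists of at most $nd$ independent Gaussian products, with coefficients at most $r^2$. By (F3) and the Gaussian tail bound, each random term in (7) reaches $M_\pi/3$ in absolute value with probability at most $2e^{-cnd}$. Here $c$ depends only on $\delta,t,r$. Taking $\alpha<c$ and a union bound over $\mathcal L(\vartheta)$, we obtain
$$\mathbf P\big(\ell_H(\Pi',\Pi)\ge\delta,\ Q(\Pi')\le Q(\Pi)\big)\to0 .$$
The triples $(Z,\Pi,\Pi')$ and $(Z,\Pi',\Pi)$ have the same law. The same limit therefore holds with $Q(\Pi')\ge Q(\Pi)$. Adding the two probabilities proves the claim.

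**Case $\rho_\infty=0$.** Now $\log n=o(d)$ and $\kappa_*^2\sim\sqrt{2d\log n}$. In particular, $\sqrt d+\log n=o(\kappa^2)$. Let $a=(1+\varepsilon/2)\sqrt{2d\log n}$. The identity in (F3) gives
$$\mathbf P(\langle\xi_i,\xi_j^\#\rangle>x)\le\exp\{-(1-o(1))x^2/(2d)\}\qquad\text{for }0<x=o(d).$$
Thus the following three statements hold with probability $1-o(1)$.

- All the inner products $\langle\xi_i,\xi_j^\#\rangle$ are at most $2a$, and only $o(n)$ indices $i$ have $\max_j\langle\xi_i,\xi_j^\#\rangle>a$.
- $\sum_i|\langle\xi_i,\xi_i^\#\rangle|=o(n\kappa^2)$, by Markov's inequality.
- $G_\pi\ge-\varepsilon M_\pi/8$ whenever $|B|\ge\delta n$. This fails with probability at most $n!\,e^{-cn\kappa^2}$.

Eventually $a/\kappa^2\le1-\varepsilon/4$. By (8), the right side of (7) is then at least $\varepsilon M_\pi/8-o(n\kappa^2)>0$ whenever $|B|\ge\delta n$. The minimizer of $Q$ therefore has loss below $\delta$ with probability $1-o(1)$, uniformly over the parameters. ∎

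### A.5. Proof of Theorem 1: lower bound

Take unit noise and a uniform permutation $\Pi$. Assume first that $\log n\le bd$ for a fixed $b$. Then $\rho_*=\kappa_*^2/d$ is bounded away from one, and $\Lambda=d\rho_*^2\to\infty$. For a small fixed $\gamma>0$, put $\rho=(1-\gamma)\rho_*$ and $\tau^2=\rho/(1-\rho)$. Draw the features independently from $\mathcal N(0,\tau^2\mathbf I_d)$.

*Step 1: separation is not too unlikely.* For $\gamma$ small enough,
$$\frac{\kappa^2}{\tau^2d}\le\frac{1-\varepsilon}{1-\gamma}(1-\rho_*+\gamma)\le(1-\varepsilon/2)(1-\rho_*).$$
Consider two points of norm at least $\tau\sqrt d$, at squared distance less than $2\kappa^2$. The cosine of their angle exceeds $1-\kappa^2/(\tau^2d)\ge\rho_*+c$. The spherical cap with this cosine has normalized measure at most
$$\big(1-(\rho_*+c)^2\big)^{(d-1)/2}\le\big((1-\rho_*^2)(1-c^2)\big)^{(d-1)/2}=o(1/n).$$
A feature lies in the shell $\tau^2d\le\|\theta\|^2\le2\tau^2d$ with probability at least $1/3$. Let $\mathcal E$ be the event that all features lie in this shell and $\bar\kappa_{\rm in}\ge\kappa$. Exposing the features one at a time gives $\mathbf P(\mathcal E)\ge4^{-n}$. Our prior is the Gaussian law conditioned on $\mathcal E$.

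*Step 2: partial recovery is much less likely.* Work under the unconditioned law. Fix $\delta\in(0,1)$, an estimator $\hat\pi$ and a set $B$ of $k=\lceil\delta n\rceil$ indices. Revealing $\Pi$ outside $B$ leaves a problem with $k$ points.

Let $T$ be the log-likelihood ratio of the true matching in this problem, relative to the law under which all $2k$ vectors are independent with the same marginals. A change of measure gives, for every $x$,
$$\mathbf P(\hat\pi=\Pi\text{ on }B)\le\mathbf P(T>x)+e^x/k!\,.$$
Diagonalizing the covariance of a matched pair shows that $T$ has the law of $kI_0+\rho\sum_{l\le kd}g_lg_l'$. Here $I_0=-\frac d2\log(1-\rho^2)$, and the $g_l,g_l'$ are independent standard normal variables. Moreover,
$$\log n-I_0\ge\tfrac d2\log(1+\gamma\rho_*^2)\ge\gamma\Lambda/4 .$$
Take $x=kI_0+k\gamma\Lambda/8$. Chernoff's bound with parameter $\gamma/16$, together with (F3), yields
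$$\mathbf P(\hat\pi=\Pi\text{ on }B)\le e^{-k\gamma^2\Lambda/256}+(e/\delta)^ke^{-k\gamma\Lambda/8}.$$
Summing over $B$ and conditioning on $\mathcal E$ multiplies this bound by at most $8^n$. The result tends to zero because $\Lambda\to\infty$. Since $\delta$ is arbitrary, the Bayes risk tends to one.

*Step 3: arbitrary $n$.* Choose $b$ with $(1-\varepsilon/2)\sqrt{1-e^{-2b}}\ge1-\varepsilon$. If $n>e^{(b+1)d}$, divide the indices into known blocks with sizes $N\in[e^{bd},e^{(b+1)d}]$. Each block satisfies $\kappa^2\le(1-\varepsilon/2)\kappa_*^2(N,d)$. Use the preceding prior independently in each block. These priors have bounded support, so fixed translations separate the blocks. The Bayes risk is a weighted average of the risks of the blocks, and it tends to one. ∎

### A.6. Proof of Theorem 3

**(a)** Choose $\eta>0$ with $(1+\varepsilon)/(1+\eta)\ge1+\varepsilon/2$. Replace each observed vector $X$, of noise level $\sigma$, by the two vectors
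$$X+\sqrt\eta\,\sigma g\qquad\text{and}\qquad X-\sigma g/\sqrt\eta,$$
where $g$ is a fresh standard Gaussian vector. This produces two independent samples, with variances multiplied by $1+\eta$ and $1+1/\eta$ respectively.

For every pair of subsets of $[n]$ and $[m]$ of equal size, apply the estimator of Theorem 1 to the corresponding part of the rescaled first sample. We obtain a list of at most $\binom{n+m}n\le e^{2\lambda n}$ partial matchings, which we view as sets of pairs. The element $\pi_0$ built from $(S,\pi^*(S))$ satisfies $\mathbf E|\pi_0\triangle\pi^*|=o(n)$. This is trivial if $|S|\le\sqrt n$. Otherwise it follows from Theorem 1, because $\kappa_*(|S|,d)\le\kappa_*(n,d)$.

Let $a=\min(\kappa_1^2,\kappa_2^2,d)/(1+1/\eta)$. Since $\kappa_*^4/d\ge c(d\wedge\log n)$, the assumptions imply $a^2/(d\lambda)\to\infty$. In the second sample, the standardized difference between vector $i$ of the first cloud and vector $j$ of the second has law $\mathcal N(u_{ij},\mathbf I_d)$. Here $u_{ij}=0$ for a true pair, and $\|u_{ij}\|^2\ge a$ otherwise.

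Give a pair the score $+1$ if this difference has squared norm at most $d+a/2$, and $-1$ otherwise. The correct score is $+1$ exactly for true pairs. We use the bounds of [14],
$$\mathbf P(\chi_d^2\ge d+2\sqrt{dx}+2x)\le e^{-x},\qquad \mathbf P(\chi_d^2\le d-2\sqrt{dx})\le e^{-x}.$$
Together with the Gaussian tail bound for the linear term, they show that each score is wrong with probability at most $p=2e^{-a^2/(128d)}$.

Scores within a matching are independent, and they are independent of the list. The probability that some listed matching has at least $\delta n$ wrong scores is therefore at most $e^{2\lambda n}2^np^{\delta n}\to0$.

With correct scores, the total score of $\pi$ would be $|\pi^*|-|\pi\triangle\pi^*|$. Hence the listed matching $\hat\pi$ with the highest total satisfies
$$|\hat\pi\triangle\pi^*|\le|\pi_0\triangle\pi^*|+4\delta n$$
with probability $1-o(1)$. Since $\delta>0$ is arbitrary, (a) follows.

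**(b)** Use the prior of Section A.5 and add $m-n$ distant outliers at known indices.

**(c)** Let $K=\lfloor m/n\rfloor\ge2$ and $s^2=2\kappa_2^2/d$, so that eventually $s\le1$. Take unit noise and $n$ known, distant centers. At each center place $K-1$ outliers, and one inlier displaced by a uniform vector $\theta\in\{\pm s\}^d$. Put any remaining outliers far away. The separation conditions hold. In each group, the index $J\in[K]$ of the inlier in the second cloud is uniform, and the groups are independent.

Translate one center to the origin. Let $P_j$ be the law of that group's data when $J=j$. Let $P_0$ be the law under which the first-cloud vector $X$ has the same marginal and all $K$ second-cloud vectors are independent pure noise. With $\theta'$ a posterior sample given $X$, and $X_{(1)}$ the first coordinate of $X$,
$$\mathbf E_{P_0}\Big(\frac{\mathrm dP_j}{\mathrm dP_0}\Big)^2=\mathbf Ee^{\langle\theta,\theta'\rangle}=\big(\cosh s^2+\sinh s^2\;\mathbf E\tanh^2(sX_{(1)})\big)^d\le e^{3ds^4}.$$
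The last step uses $\mathbf E\tanh^2(sX_{(1)})\le2s^2$. Since $\lambda\le4\log K$, the bound $e^{3ds^4}=e^{12\kappa_2^4/d}$ is at most $\sqrt K$. For any estimator $\hat J$, the Cauchy–Schwarz inequality gives
$$\frac1K\sum_jP_j(\hat J=j)\le\frac{K^{1/4}}K\sum_j\sqrt{P_0(\hat J=j)}\le K^{-1/4}<0.85 .$$
Averaging over the groups proves (c). ∎
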